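# A short proof that Engel word values generate a locally nilpotent subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v$ be a multilinear commutator word and $w=v^m$. Bastos, Shumyatsky, Tortora and Tota proved that if all $w$-values in a residually finite group $G$ are $n$-Engel, then $w(G)$ is locally nilpotent. Their proof combines Zelmanov's theorem on Lie algebras with Lazard's analyticity criterion, the linearity of compact $p$-adic analytic groups, and the Tits alternative. We replace the last three by a short argument about finite $p$-groups. One more elementary lemma gives the theorem for locally graded groups.

## 1. Introduction

Write $[a,b]=a^{-1}b^{-1}ab$, $[a,{}_0b]=a$ and $[a,{}_{j+1}b]=[[a,{}_jb],b]$. An element $x$ of a group $G$ is *Engel* if for each $g\in G$ there is $j$ with $[g,{}_jx]=1$. It is *$n$-Engel* if $j=n$ always works. A *multilinear commutator word* is a variable, or the commutator of two such words in disjoint sets of variables. The subgroup generated by the values of a word $w$ in $G$ is denoted by $w(G)$.

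**Theorem A** (Bastos–Shumyatsky–Tortora–Tota [1]). *Let $m,n$ be positive integers, $v$ a multilinear commutator word and $w=v^m$. If $G$ is a residually finite group in which all $w$-values are $n$-Engel, then $w(G)$ is locally nilpotent.*

### Previous work

Wilson [11] proved the case $w=x$, and Shumyatsky [7, 8] the case $w=[x_1,\dots,x_k]$.

A group is *locally graded* if every nontrivial finitely generated subgroup has a proper subgroup of finite index. Kim and Rhemtulla [4] extended Wilson's theorem to these groups. Theorems B and C of [1] treat locally graded groups when $m=1$ and when $w$ is a non-commutator word, respectively. Shumyatsky, Tortora and Tota [10] then extended Theorem A to locally graded groups for all $m$, using Theorem A as an input.

The proof in [1] reduces to residually-$p$ groups by a lemma of Wilson. It applies the Wilson–Zelmanov theorem and Zelmanov's theorem to show that an associated Lie algebra over $\mathbb F_p$ is nilpotent. This alone does not make a group soluble, as the congruence subgroups of $\mathrm{SL}_2(\mathbb Z_p)$ show. The proof therefore continues with four further tools:

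1. Lazard's criterion, to show that a pro-$p$ completion is $p$-adic analytic;
2. the linearity of compact $p$-adic analytic groups;
3. the Tits alternative;
4. an extension of Plotkin's theorem on Engel elements of radical groups.

Later work on related statements, such as [2], also passes through the first three. I know of no earlier proof of Theorem A that avoids them.

### What is new

The proof below uses none of these four tools, and no profinite groups or dimension subgroup theory. No lemma of [1] is assumed.

The new idea is to use one dimension bound (Lemma 1) in two characteristics. In characteristic $p$, it bounds the number of generators of the normal closure $V$ of an element in a finite $p$-group $P$. In characteristic $0$, it then bounds the order of a section $\gamma_c(V)/\gamma_{c+2}(V)$. If $V$ lies far enough down the lower central series of $P$, it must centralize this small section, and so it has class at most $c$.

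Theorem A is proved in Sections 2–4. Section 5 recovers the locally graded theorems of [1] and [10] by a single short argument.

### Results used

Besides basic facts about nilpotent groups, we use the following.

* **Gruenberg** [6, 12.3.3]. A soluble group generated by finitely many Engel elements is nilpotent.
* **Baer** [6, 12.3.7]. A group that is generated by Engel elements and satisfies the maximal condition on subgroups is nilpotent. Theorem A needs only the finite case.
* **Zelmanov** [14, Theorem 1.1]. Let $L$ be a Lie algebra over a field, generated by $a_1,\dots,a_d$. If $L$ satisfies a nonzero polynomial identity and every Lie commutator in the $a_i$, including each $a_i$, is ad-nilpotent, then $L$ is nilpotent.

Zelmanov's theorem is the one deep input retained from [1], and it is not reproved here. Section 6 explains why such an input is to be expected: Theorem A implies, in a few lines, the solution of the restricted Burnside problem for $2$-groups.

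## 2. Reduction to one law

Let $\delta_0=x_1$, and let $\delta_{j+1}$ be the commutator of two copies of $\delta_j$ in disjoint variables. The $\delta_j$-values of $G$ generate the $j$th derived subgroup $G^{(j)}$.

Substituting commutators for the variables of $\delta_j$ shows that every $\delta_{j+1}$-value is a $\delta_j$-value. This has two standard consequences (cf. [9]). First, the set of $\delta_j$-values is closed under commutators, as well as under conjugation. Second, by induction on $v=[v_1,v_2]$, for all large $k$ every $\delta_k$-value is a $v$-value.

Fix such a $k$, and put $\delta=\delta_k$ and $t=2^k$. The group in Theorem A satisfies the law
$$[y,{}_n\,\delta(x_1,\dots,x_t)^m]=1. \tag{1}$$
Every finite subset of $w(G)$ lies in a subgroup generated by finitely many $w$-values. It therefore suffices to prove the following, for arbitrary $k\ge0$ and $m,n\ge1$.

**Theorem 1.** *Let $W$ be a group that satisfies (1) and is generated by finitely many Engel elements. If $W$ is residually finite, then $W$ is nilpotent.*

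From now on $k,m,n$ are fixed, and all constants may depend on them. Let $\Phi$ be the free group of countably infinite rank in the variety defined by (1). Let $h_1,h_2,\dots$ be the values of $\delta$ at disjoint $t$-tuples of distinct free generators, and put
$$F_d=\langle h_1,\dots,h_d\rangle\le\Phi .$$
Freeness gives the following universal property.

**(U)** *Any $d$ values of $\delta$ in a group satisfying (1) generate a homomorphic image of $F_d$.*

## 3. A bound for normal closures

**Lemma 1.** *Let $d\ge1$ and let $K$ be $\mathbb Q$ or $\mathbb F_p$. There is a positive integer $r=r(d,K)$ with the following property. If $N$ is a nilpotent image of $F_d$ and $V$ is the normal closure in $N$ of one element, then*
$$\dim_K\bigl(K\otimes_{\mathbb Z}V/V'\bigr)\le r .$$

Steps 1 and 2 below prove directly the cases we need of results of Lazard [5] and Wilson–Zelmanov [12].

*Proof.* Put $F=F_d$. Let $I$ be the augmentation ideal of the group algebra $KF$, and let $A=\bigoplus_{i\ge0}I^i/I^{i+1}$. In associative algebras we write $(a,b)=ab-ba$, and $(a,{}_jb)$ for the iterated bracket.

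Write $m=qm'$, where $q=1$ if $K=\mathbb Q$, and $q$ is the largest power of $p$ dividing $m$ if $K=\mathbb F_p$. Then $m'\neq0$ in $K$, and $(a,b^q)=(a,{}_qb)$ in every associative $K$-algebra. Put $e=nq$.

For $i\ge1$, say that $g\in F$ *represents* $a\in I^i/I^{i+1}$ if $g-1\in I^i$ and $a=(g-1)+I^{i+1}$. We allow $a=0$. The identities
$$[g,h]-1=g^{-1}h^{-1}\,(g-1,\,h-1),\qquad g^m=\bigl(1+(g-1)^q\bigr)^{m'}$$
give the following rule.

**(R)** *If $g,h$ represent $a,b$, then $[g,h]$ represents $(a,b)$ and $g^m$ represents $m'a^q$.*

The elements $a_i=(h_i-1)+I^2$, $1\le i\le d$, generate $A$ as a unital algebra. Let $L$ be the Lie subalgebra they generate. It is spanned by the Lie commutators in the $a_i$. By (R), each Lie commutator is represented by the corresponding group commutator in the $h_i$, which is a $\delta$-value of $\Phi$.

*Step 1: the Lie commutators are ad-nilpotent.* Let $a,b$ be Lie commutators, represented by $\delta$-values $g,h$. By (1) we have $[g,{}_nh^m]=1$. By (R) this element represents $(m')^n(a,{}_eb)$. Hence $(a,{}_eb)=0$, and by linearity $(L,{}_eb)=0$.

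*Step 2: $L$ satisfies a polynomial identity.* The word
$$f=[y,{}_n\,\delta(x_{11}\cdots x_{1e},\ \dots,\ x_{t1}\cdots x_{te})^m]$$
in $D=1+te$ variables is a law of $F$. Put $y=1+Y$ and $x_{ij}=1+X_{ij}$, and expand $f$ as a power series over $K$ in noncommuting variables. The computation giving (R) also applies to power series, and yields
$$f-1=(m')^n\Bigl(Y,\ {}_e\,\Delta\bigl(\textstyle\sum_jX_{1j},\dots,\sum_jX_{tj}\bigr)\Bigr)+(\text{terms of degree}>D).$$
Here $\Delta$ is the Lie monomial with the same brackets as $\delta$.

Let $\varphi$ be the part of the first summand that has degree one in each of the $D$ variables. It is a multilinear Lie polynomial. It is nonzero, because the monomial
$$Y\,(X_{11}X_{21}\cdots X_{t1})\cdots(X_{1e}X_{2e}\cdots X_{te})$$
has coefficient $(m')^n$.

For a set $S$ of variables of $f$, let $f_S$ be the word obtained by replacing these variables by $1$. Inclusion–exclusion removes exactly the monomials that omit some variable, so
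$$\sum_S(-1)^{|S|}(f_S-1)=\varphi+(\text{terms of degree}>D\text{ involving every variable}). \tag{2}$$

Take Lie commutators $c_1,\dots,c_D$ in the $a_i$, with degrees summing to $j$. Substitute their representatives for the variables of $f$, and evaluate (2) in $KF/I^{j+1}$. The left side is zero, because each $f_S$ is a law of $F$. The terms after $\varphi$ on the right lie in $I^{j+1}$. Thus $\varphi(c_1,\dots,c_D)=0$ in $A$. By multilinearity, $\varphi$ is an identity of $L$.

*Step 3: the bound.* By Zelmanov's theorem $L$ is nilpotent. It therefore has a finite basis $b_1,\dots,b_s$ of Lie commutators, represented by elements $g_1,\dots,g_s\in F$ that are $\delta$-values of $\Phi$.

Since $L$ generates $A$, reordering factors by $b_jb_i=b_ib_j+(b_j,b_i)$ shows that the products $b_1^{\alpha_1}\cdots b_s^{\alpha_s}$ with $\alpha_i\ge0$ span $A$. These products are homogeneous. Consequently the products
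$$(g_1-1)^{\alpha_1}\cdots(g_s-1)^{\alpha_s}$$
span $KF$ modulo any given power of $I$.

Under conjugation, $M=K\otimes V/V'$ is a right $KF$-module generated by one element $z$. A power of $I$ annihilates $M$, because $N$ is nilpotent. Hence $M$ is spanned by the vectors $z(g_1-1)^{\alpha_1}\cdots(g_s-1)^{\alpha_s}$.

Each $g_i^m$ is $n$-Engel, so $(g_i^m-1)^n$ annihilates $M$. This is a monic polynomial of degree $mn$ in $g_i-1$, so the exponents $\alpha_i<mn$ suffice. We may take $r=(mn)^s$. ∎

## 4. Proof of Theorem A

We first use Lemma 1 over $\mathbb Q$.

**Lemma 2.** *For every $d$ there is $c$ such that $\gamma_c(F_d)/\gamma_{c+2}(F_d)$ is finite.*

*Proof.* Put $r=r(d,\mathbb Q)$, $c=2r+2$ and $N=F_d/\gamma_{c+2}(F_d)$. The subgroup $B=\gamma_{r+2}(N)$ is abelian.

Let $V$ be the normal closure in $N$ of an element of $B$. Then $N$ acts nilpotently on $\mathbb Q\otimes V$, which has dimension at most $r$. Hence $[V,{}_rN]$ is a torsion group. These subgroups generate $[B,{}_rN]=\gamma_c(N)$. Thus $\gamma_c(N)$ is an abelian torsion subgroup of a finitely generated nilpotent group, and so it is finite. ∎

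The next lemma takes the place of the analytic and linear group theory.

**Lemma 3.** *For every $d$ there is $\ell$ such that every finite nilpotent image of $F_d$ has derived length at most $\ell$.*

*Proof.* A finite nilpotent group is the direct product of its Sylow subgroups. So it suffices to consider images $P$ of $F_d$ that are finite $p$-groups, and to find a bound independent of $p$.

By Lemma 2, some section $\gamma_j(F_d)/\gamma_{j+2}(F_d)$ is finite. If $p$ does not divide its order, then $\gamma_j(P)=\gamma_{j+2}(P)$, and so $\gamma_j(P)=1$. Only finitely many primes remain, so we may fix $p$.

Put $r=r(d,\mathbb F_p)$. Apply Lemma 2 again, this time to $F_r$, and choose $c$ such that
$$b=|\gamma_c(F_r):\gamma_{c+2}(F_r)|<\infty .$$
The numbers $r,c,b$ do not depend on $P$.

Let $x$ be the image in $P$ of one of the $d^b$ left-normed commutators $[h_{i_1},\dots,h_{i_b}]$ with $1\le i_1,\dots,i_b\le d$. Let $V\le\gamma_b(P)$ be its normal closure. By Lemma 1 and the Burnside basis theorem, $V$ is generated by $r$ conjugates of $x$. These lift to elements of $F_d$ that are $\delta$-values of $\Phi$. By (U), $V$ is an image of $F_r$. Therefore
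$$|\gamma_c(V):\gamma_{c+2}(V)|\le b .$$

Since $P$ acts nilpotently on this section, $[\gamma_c(V),{}_bP]\le\gamma_{c+2}(V)$. The three subgroup lemma gives $[T,\gamma_b(P)]\le[T,{}_bP]$ for every normal subgroup $T$ of $P$. Hence
$$\gamma_{c+1}(V)=[\gamma_c(V),V]\le[\gamma_c(V),\gamma_b(P)]\le[\gamma_c(V),{}_bP]\le\gamma_{c+2}(V).$$
As $V$ is nilpotent, $\gamma_{c+1}(V)=1$.

Finally, $\gamma_b(P)$ is the product of these $d^b$ normal subgroups $V$, each of derived length at most $c$. So $P$ has derived length at most $b+cd^b$. ∎

**Proof of Theorem 1.** By Gruenberg's theorem, $W/W^{(k+1)}$ is a finitely generated nilpotent group. Its subgroup $W^{(k)}/W^{(k+1)}$ is therefore finitely generated. Thus
$$W^{(k)}=HW^{(k+1)}$$
for a subgroup $H$ generated by finitely many $\delta$-values, say $d$ of them. By (U), $H$ is an image of $F_d$. Take $\ell$ from Lemma 3.

Let $\overline W$ be a finite quotient of $W$. It is nilpotent by Baer's theorem. A subgroup that generates a nilpotent group modulo its derived subgroup is the whole group, so $\overline W^{(k)}=\overline H$. Lemma 3 now gives $\overline W^{(k+\ell)}=1$. We have shown, without using residual finiteness, that
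$$W^{(k+\ell)}\text{ lies in every normal subgroup of finite index in }W. \tag{3}$$

Since $W$ is residually finite, it is soluble. By Gruenberg's theorem it is nilpotent. This proves Theorem 1, and with it Theorem A. ∎

## 5. Locally graded groups

This section is not needed for Theorem A. The next lemma combines a normalizer argument familiar from proofs of Baer's theorem with the standard finite generation argument for Engel groups (cf. [3, 4, 10]).

**Lemma 4.** *Let $W$ be generated by finitely many Engel elements. If $R\trianglelefteq W$ and $W/R$ is nilpotent, then $R$ is finitely generated.*

*Proof.* Let $E$ be the set of Engel elements of $W$. It is closed under conjugation. Suppose that $M$ is a proper subgroup generated by $R$ and a subset of $E$. Since $W/R$ is nilpotent, there is a chain $M=M_0\trianglelefteq M_1\trianglelefteq\dots\trianglelefteq M_j=W$. Take the least $i$ with $M_i\cap E\not\subseteq M$. Then $M=\langle R,\,M_{i-1}\cap E\rangle$ is normalized by $M_i$. So some element of $E\setminus M$ normalizes $M$.

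Starting from $R$ and using the maximal condition in $W/R$, we obtain a finite chain
$$R=R_0\trianglelefteq R_1\trianglelefteq\dots\trianglelefteq R_s=W,\qquad R_i=R_{i-1}\langle y_i\rangle,\quad y_i\in E .$$
It suffices to show that if $R_i$ is finitely generated, then so is $R_{i-1}$.

Write $y=y_i$ and $R_i=\langle Z,y\rangle$ with $Z\subseteq R_{i-1}$ finite. As $y$ is Engel, the subgroup
$$B=\langle\,[z,{}_jy]: z\in Z,\ j\ge0\,\rangle\le R_{i-1}$$
is finitely generated. The identity $[z,{}_jy]^y=[z,{}_jy]\,[z,{}_{j+1}y]$ gives $B^y\le B$. By downward induction on $j$, it also gives $B\le B^y$. Hence $R_i=B\langle y\rangle$, and $R_{i-1}=B\,(R_{i-1}\cap\langle y\rangle)$ is finitely generated. ∎

**Theorem 2.** *Theorem 1 holds with "locally graded" in place of "residually finite".*

*Proof.* Let $R=W^{(k+\ell)}$ be as in (3). By Gruenberg's theorem $W/R$ is nilpotent, so $R$ is finitely generated by Lemma 4.

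Suppose that $R\ne1$. Then $R$ has a proper subgroup of finite index. It has only finitely many subgroups of that index, and their intersection $S$ is a proper characteristic subgroup of finite index in $R$. The group $W/S$ satisfies the maximal condition, so it is nilpotent by Baer's theorem. Finitely generated nilpotent groups are residually finite, so (3) gives $R\le S$, a contradiction. Thus $R=1$. ∎

By Section 2, Theorem A therefore holds for locally graded groups. This is the theorem of [10], and it includes Theorem B of [1].

Theorem C of [1] follows too. Let $u$ be a non-commutator word, so that some variable has exponent sum $\pm m\ne0$. Then every $m$th power is a $u$-value. If all $u$-values in a locally graded group $G$ are $n$-Engel, then $G$ satisfies (1) with $k=0$. By Theorem 2, $u(G)$ is locally nilpotent. The proof in [1] uses the restricted Burnside theorem for arbitrary exponent, which depends on the classification of finite simple groups. The present proof does not use the classification.

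## 6. Why a deep input remains

Any proof of Theorem A also proves the positive solution of the restricted Burnside problem for $2$-groups, due to Zelmanov [13].

**Proposition.** *Theorem A implies that every finitely generated residually finite group $G$ of exponent dividing $2^j$ is finite.*

*Proof.* We use induction on $j$, the case $j=0$ being trivial. Put $m=2^{j-1}$. Every $m$th power $x$ satisfies $x^2=1$. The well-known formula $[y,{}_{i+1}x]=[y,x]^{(-2)^i}$ for such elements shows that $x$ is $(j+1)$-Engel. By Theorem A, the periodic group $G^m$ is locally nilpotent, hence locally finite.

Let $N$ be the intersection of the normal subgroups of finite index that contain $G^m$. By induction $G/N$ is finite. So $N$ is finitely generated and $N/N'$ is finite. The definition of $N$ now gives $N=G^mN'$. Hence $N=HN'$ for some finite subgroup $H\le G^m$.

Every finite quotient of $G$ is a $2$-group, so $H$ and $N$ have the same image in it. All finite quotients of $G$ thus have order at most $|G:N|\,|H|$, and $G$ is finite. ∎

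## References

1. R. Bastos, P. Shumyatsky, A. Tortora and M. Tota, *On groups admitting a word whose values are Engel*, Internat. J. Algebra Comput. 23 (2013), 81–89; arXiv:1208.5623.
2. R. Bastos and D. Silveira, *Bounded Engel elements in residually finite groups*, arXiv:1812.04521.
3. R. G. Burns and Yu. Medvedev, *A note on Engel groups and local nilpotence*, J. Austral. Math. Soc. Ser. A 64 (1998), 92–100.
4. Y. Kim and A. H. Rhemtulla, *On locally graded groups*, in: Groups–Korea '94, de Gruyter, 1995, 189–197.
5. M. Lazard, *Sur les groupes nilpotents et les anneaux de Lie*, Ann. Sci. École Norm. Sup. 71 (1954), 101–190.
6. D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.
7. P. Shumyatsky, *On residually finite groups in which commutators are Engel*, Comm. Algebra 27 (1999), 1937–1940.
8. P. Shumyatsky, *Applications of Lie ring methods to group theory*, in: Nonassociative Algebra and Its Applications, Dekker, 2000, 373–395; arXiv:1706.07963.
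9. P. Shumyatsky, *Verbal subgroups in residually finite groups*, Q. J. Math. 51 (2000), 523–528.
10. P. Shumyatsky, A. Tortora and M. Tota, *On locally graded groups with a word whose values are Engel*, Proc. Edinb. Math. Soc. 59 (2016), 533–539; arXiv:1305.3045.
11. J. S. Wilson, *Two-generator conditions for residually finite groups*, Bull. London Math. Soc. 23 (1991), 239–248.
12. J. S. Wilson and E. I. Zelmanov, *Identities for Lie algebras of pro-$p$ groups*, J. Pure Appl. Algebra 81 (1992), 103–109.
13. E. I. Zelmanov, *A solution of the restricted Burnside problem for $2$-groups*, Math. USSR-Sb. 72 (1992), 543–565.
14. E. Zelmanov, *Lie algebras and torsion groups with identity*, J. Comb. Algebra 1 (2017), 289–340; arXiv:1604.05678.
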